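\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Tpw}{\TT_{pw}}
\newcommand{\set}[2]{\left\{#1:#2\right\}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Dom}{Dom}
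\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Int}{int}
\setlist[enumerate]{label=(\roman*)}

\title{An exact criterion for the Zariski topology on endomorphism monoids
  of omega-categorical structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reconstruction, Zariski topology, endomorphism monoid,
  model-complete core, minimal topology}

\begin{document}
\begin{abstract}
  Let $\A$ be an $\omega$-categorical structure without algebraicity which
  has a mobile core. Pinsker and Schindler proved that the Zariski topology
  on $\End(\A)$ equals the topology of pointwise convergence if the
  model-complete core of $\A$ is finite or has no algebraicity. We decide
  all remaining cases: the topologies agree if and only if the core is
  finite or a certain compact normal subgroup of its automorphism group is
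  trivial. Otherwise, the Zariski topology is not Hausdorff.

  We also show that the pointwise topology is a minimal Hausdorff semigroup
  topology on the endomorphism monoid of every $\omega$-categorical
  structure. It need not be the coarsest one: we construct a transitive
  $\omega$-categorical structure without algebraicity whose endomorphism
  monoid has a Polish semigroup topology that is not finer than the
  pointwise topology. This answers a question of Pinsker and Schindler in
  its strongest form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The endomorphisms of a countable structure $\A$ form a monoid $\End(\A)$ on
which pointwise convergence defines a Polish semigroup topology $\Tpw$. One
would like to know when $\Tpw$ can be read off from the multiplication alone.
The natural candidate for such a description is the \emph{Zariski topology},
whose closed sets are generated by the solution sets of equations in one
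unknown. It is contained in every Hausdorff semigroup topology. Whenever it
equals $\Tpw$, the latter is therefore the coarsest Hausdorff semigroup
topology, a fact which underlies the uniqueness theorems for Polish
topologies in~\cite{EJMMMP,EJMPP}; see~\cite{MP} for a survey.

Pinsker and Schindler~\cite{PS} related this problem to the model-complete
core $\C$ of $\A$. They considered $\omega$-categorical structures without
algebraicity whose core is \emph{mobile}, meaning that the copies of $\C$
cover $\A$; the latter is automatic if $\A$ is transitive. For these
structures, the two topologies agree if $\C$ is finite or has no
algebraicity~\cite[Theorem~3.2]{PS}. They also found one structure $\G$ in
this class for which the topologies differ. This leaves the following
problem.

\begin{question}\label{q:core}
  Suppose that $\C$ is infinite and has algebraicity. When do the two
  topologies agree, and does the answer depend on $\C$ only?
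\end{question}

The closest subsequent work is due to de la Nuez Gonz\'alez, Ghadernezhad,
Marimon and Pinsker~\cite{NGMP} and concerns monoids of elementary
self-embeddings of countable saturated structures with locally finite
algebraic closure. By their Theorem~A, the Zariski topology on such a monoid
is not Hausdorff if the automorphism group has non-trivial centre. By their
Theorem~B, if algebraic closure is modular, then $\Tpw$ is nevertheless
\emph{minimal}: no Hausdorff semigroup topology is strictly coarser. Being
minimal is weaker than being coarsest, and the latter property is the subject
of a second question.

\begin{question}[{\cite[Section~4.2]{PS}}]\label{q:ps}
  Can the endomorphism monoid of an $\omega$-categorical structure carry a
  Hausdorff semigroup topology that does not contain $\Tpw$? Can the
  structure be transitive, and can the topology be Polish?
\end{question}

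\subsection{Our work}
We answer Question~\ref{q:core} completely. To a core $\C$ we attach its
\emph{weak centre} $W(\C)$, the group of those automorphisms which commute
with all definable partial elementary maps whose domain is a union of copies
of $\C$. For $\A$ as above, we prove (Theorem~\ref{thm:main}) that
\[
  \text{the Zariski topology equals }\Tpw
  \quad\Longleftrightarrow\quad
  \C\text{ is finite or }W(\C)\text{ is trivial}.
\]
Both the positive theorem and the counterexample of~\cite{PS} are special
cases. The topologies agree, for instance, whenever $\Aut(\C)$ has no
non-trivial compact abelian normal subgroup. The weak centre contains the
centre but can be larger, so the obstruction of~\cite{NGMP} is not the only
one. Neither of the two standing assumptions on $\A$ can be omitted. The main
new ingredient is a description of the equations that hold on an open set of
automorphisms, obtained from Ramsey's theorem.

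Next, we show that $\Tpw$ is minimal on $\End(\A)$ for \emph{every}
$\omega$-categorical structure $\A$ (Theorem~\ref{thm:minimal}). In the
$\omega$-categorical case, this removes the modularity assumption
from~\cite[Theorem~B]{NGMP} and extends that result to all endomorphism
monoids.

Finally, we answer all parts of Question~\ref{q:ps} positively
(Theorem~\ref{thm:polish}). Without further demands on the structure, a
positive answer can be deduced from the discontinuous isomorphisms
in~\cite{BPP,BEKP}. The point of our example is that it is transitive and has
no algebraicity.

Section~\ref{sec:prelim} collects the necessary background.
Section~\ref{sec:criterion} states the criterion and proves that it is
sufficient, and Section~\ref{sec:necessity} proves that it is necessary.
Section~\ref{sec:minimal} contains the results on minimality and on
Question~\ref{q:ps}.

\section{Preliminaries}\label{sec:prelim}

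\subsection{Structures, orbits and algebraicity}
Structures are relational and countable, and maps are composed from right to
left. We call $\A$ \emph{$\omega$-categorical} if $\Aut(\A)$ has finitely
many orbits on $A^n$ for each $n$; this includes finite structures. For a
permutation group $\Gamma$ and a finite set $F$, we write $\Gamma_F$ for the
pointwise stabiliser of $F$.

Let $\A$ be $\omega$-categorical and $\Gamma=\Aut(\A)$. The \emph{algebraic
closure} $\acl(F)$ of a finite set $F$ is the union of the finite orbits of
$\Gamma_F$. It is finite and satisfies $\acl(\acl(F))=\acl(F)$. The structure
has \emph{no algebraicity} if $\acl(F)=F$ for all finite $F$. A subset of
$A^n$ is \emph{definable} if it is invariant under $\Gamma_F$ for some finite
$F$. There are only countably many definable sets, and they are closed under
finite unions. A partial map on $A$ is \emph{elementary} if each of its
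finite restrictions extends to an automorphism. We identify partial maps with
their graphs. See~\cite{Hodges} for these notions.

\subsection{Topologies}
A \emph{word} of \emph{length} $k\geq0$ over a monoid $S$ is an expression
$\varphi(x)=p_kxp_{k-1}x\dots xp_0$ with $p_0,\dots,p_k\in S$. For $j\leq k$
we put $\varphi_j(x):=p_jx\dots xp_0$. The \emph{Zariski topology} on $S$ is
generated by the sets $\set{s\in S}{\varphi(s)\neq\psi(s)}$, where $\varphi$
and $\psi$ are words of arbitrary, possibly equal, lengths. Left and right
translations are Zariski-continuous. Topological notions without
qualification refer to $\Tpw$, with respect to which $\Aut(\A)$ is a Polish
group. The following is a version of a standard compactness argument.

\begin{lemma}\label{lem:compact}
  Let $\A$ be $\omega$-categorical and let $(f_i)$ be a net in $\End(\A)$.
  There are a subnet $(f_{i(j)})$, automorphisms $\gamma_j$ and
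  $p,q\in\End(\A)$ such that $\gamma_jf_{i(j)}\to p$ and $\gamma_j\to q$.
  Moreover, $p(a)=q(b)$ holds if and only if eventually $f_{i(j)}(a)=b$.
\end{lemma}
\begin{proof}
  Write $A$ as an increasing union of finite sets $A_n$. We may assume that
  the net is universal. Then $(f_i|_{A_n},\id|_{A_n})$, regarded as a tuple,
  eventually lies in a single orbit $O_n$. Each member of $O_n$ extends to a
  member of $O_{n+1}$, so there are $p,q\in A^A$ with
  $(p|_{A_n},q|_{A_n})\in O_n$ for all $n$. The pairs $j=(i,n)$ with
  $(f_i|_{A_n},\id|_{A_n})\in O_n$ index a subnet. For such a pair, choose
  $\gamma_j$ such that $\gamma_jf_i$ and $\gamma_j$ agree on $A_n$ with $p$
  and $q$, respectively. We have $p,q\in\End(\A)$ because $\End(\A)$ is
  closed. The last assertion holds since each $\gamma_j$ is injective.
\end{proof}

\begin{lemma}[{\cite{EJMMMP,EJMPP}, see~\cite[Lemma~2.3]{PS}}]
  \label{lem:image}
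  If $\A$ is $\omega$-categorical without algebraicity and $b\in A$, then
  $\set{s\in\End(\A)}{b\in\Img(s)}$ is Zariski-open.
\end{lemma}

\subsection{Cores}
A structure $\C$ is a \emph{model-complete core} if $\Aut(\C)$ is dense in
$\End(\C)$. Every $\omega$-categorical structure $\A$ is homomorphically
equivalent to a model-complete core $\C$, which is $\omega$-categorical and
unique up to isomorphism~\cite{Bod}. We call it the \emph{core} of $\A$.
Throughout Sections~\ref{sec:prelim}--\ref{sec:necessity}, $\C$ is an
$\omega$-categorical model-complete core, and
\[
  \Gamma:=\Aut(\C),\qquad M:=\End(\C).
\]
Thus $M$ consists of the elementary maps defined on all of $C$. In
particular, each $u\in M$ is an embedding and satisfies
$u(\acl(F))=\acl(u(F))$ for finite $F$.

If $\C$ is the core of $\A$, then every homomorphism $\C\to\A$ is an
embedding, since composing it with a homomorphism $\A\to\C$ gives an element
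of $M$. When $\C$ is a substructure of $\A$, we regard homomorphisms
$\A\to\C$ as endomorphisms of $\A$. For any finite $F\subseteq C$, one of
them fixes $F$ pointwise: compose an arbitrary one with a suitable element of
$\Gamma$. The core of $\A$ is \emph{mobile} if each element of $A$ lies in a
substructure isomorphic to $\C$. By the preceding observation, this is
equivalent to the definition in~\cite{PS}.

\begin{lemma}\label{lem:amalg}
  \hspace{0mm}
  \begin{enumerate}
  \item For every elementary partial map $\theta$ on $C$ there are
    $p,q\in M$ with $p(c)=q\theta(c)$ for all $c\in\Dom(\theta)$.
  \item If $F=\acl(F)\subseteq C$ is finite, then there are $u,v\in M$
    fixing $F$ pointwise such that $u(C)\cap v(C)=F$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (i), apply Lemma~\ref{lem:compact} to automorphisms $\alpha_n$ that
  agree with $\theta$ on the first $n$ elements of its domain.

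  For (ii), write $C\setminus F$ as an increasing union of finite sets $B_n$.
  All orbits of $\Gamma_F$ on $C\setminus F$ are infinite, so Neumann's
  separation lemma gives $\alpha_n\in\Gamma_F$ with
  $\alpha_n(B_n)\cap B_n=\emptyset$. Lemma~\ref{lem:compact} yields
  $p,q\in M$ with $p|_F=q|_F$ and $p(C)\cap q(C)=p(F)$. Compose both with an
  automorphism extending $(p|_F)^{-1}$.
\end{proof}

\section{An exact criterion}\label{sec:criterion}

\subsection{Our results}
The criterion is expressed by the following group.

\begin{definition}
  A \emph{definable symmetry} of $\C$ is a definable elementary partial map
  whose domain is a union of sets of the form $u(C)$ with $u\in M$. The
  \emph{weak centre} of $\C$ is
  \[
    W(\C):=\set{z\in\Gamma}{z\theta=\theta z
      \text{ for every definable symmetry }\theta}.
  \]
\end{definition}

Here $z\theta=\theta z$ is an equality of partial maps; it says that $z$ maps
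the graph of $\theta$ onto itself. Hence $W(\C)$ is a closed subgroup of
$\Gamma$. It is normal because $\Gamma$ permutes the definable symmetries.
Lemma~\ref{lem:weak} below shows that it contains the centre $Z(\Gamma)$ and
is contained in the group\footnote{This group also occurs in the generalised
pointwise topologies of~\cite{NGMP}.}
\[
  K(\C):=\set{z\in\Gamma}{z(c)\in\acl(c)\text{ for all }c\in C}.
\]

\begin{theorem}\label{thm:main}
  Let $\A$ be an $\omega$-categorical structure without algebraicity which
  has a mobile core $\C$. The following are equivalent:
  \begin{enumerate}
  \item The Zariski topology on $\End(\A)$ is the pointwise topology.
  \item The Zariski topology on $\End(\A)$ is Hausdorff.
  \item $\C$ is finite or $W(\C)$ is trivial.
  \end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(ii) is trivial. We prove
(iii)$\Rightarrow$(i) in Subsection~\ref{sec:sufficiency} and
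(ii)$\Rightarrow$(iii) in Section~\ref{sec:necessity}. First, we discuss how
the criterion is applied.

\begin{corollary}\label{cor:main}
  Let $\A$ be as in Theorem~\ref{thm:main}, with $\C$ infinite. The two
  topologies on $\End(\A)$ agree in each of the following cases:
  \begin{enumerate}
  \item $\acl(c)=\{c\}$ for all $c\in C$;
  \item $\Aut(\C)$ is primitive;
  \item $\Aut(\C)$ has no non-trivial compact abelian normal subgroup.
  \end{enumerate}
  They differ if $\Aut(\C)$ has non-trivial centre.
\end{corollary}
\begin{proof}
  The orbits of $K(\C)$ form a $\Gamma$-invariant partition into finite sets,
  so $K(\C)$ is trivial in cases (i) and (ii). Now combine
  Theorem~\ref{thm:main} with Lemmas~\ref{lem:weak} and~\ref{lem:abelian}.
\end{proof}

Case (i) already includes the infinite case of~\cite[Theorem~3.2]{PS}.
Case~(ii) covers cores with algebraicity such as infinite-dimensional
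projective spaces over finite fields. The last statement applies to the
structure $\G$ of~\cite{PS}, whose core has automorphism group
$\Z_2\wr\Sym(\N)$.

\begin{remark}\label{rem:examples}
  Every closed permutation group with finitely many orbits on $n$-tuples for
  each $n$ occurs as $\Aut(\C)$ in Theorem~\ref{thm:main}. Indeed, take all
  orbits on tuples as the relations of $\C$, and let $\A$ be the structure on
  $C\times\N$ obtained by pulling these relations back along the projection.
  The next two groups show that neither condition on $\Aut(\C)$ as a
  topological group in Corollary~\ref{cor:main} is a characterisation.

  Let $\Gamma=\Sym(3)\times\Sym(\N)$ act on $\{1,2,3\}\times\N$. Then
  $K(\C)=\Sym(3)$, and each of its elements is a definable symmetry. So
  $W(\C)$ is trivial, although $\Gamma$ has a normal subgroup of order~$3$.

  Let $\Gamma$ consist of the maps $(i,r)\mapsto(\pm i+j,f(r))$ on
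  $\Z_3\times\Q$, where $j\in\Z_3$ and $f$ is an increasing (sign $+$) or
  decreasing (sign $-$) bijection. Then $K(\C)$ consists of the three
  translations $(i,r)\mapsto(i+j,r)$, and $Z(\Gamma)$ is trivial. Let
  $\theta$ be a definable symmetry, invariant under $\Gamma_F$. Its domain is
  an infinite union of fibres $\Z_3\times\{r\}$. Since $\theta(c)$ is fixed by
  $\Gamma_{F\cup\{c\}}$, it lies in the fibre of $c$ or in a fibre meeting
  $F$. By injectivity, the former holds for all but finitely many $c$. Thus
  every finite restriction of $\theta$ extends to an automorphism with sign
  $+$, and these commute with the translations. Hence $W(\C)\cong\Z_3$.
\end{remark}

\begin{remark}\label{rem:hypotheses}
  Neither assumption on $\A$ can be omitted from Theorem~\ref{thm:main}. We
  use the standard fact that every closed submonoid of $X^X$ is the
  endomorphism monoid of a structure on $X$.

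  \emph{Algebraicity.} Consider the monoid on $\N\cup\{\infty\}$ consisting
  of the injections fixing $\infty$ and all constant maps. The core of the
  corresponding structure is a single point and is mobile. Declare all
  elements to be isolated except for the constant map $\infty$, whose
  neighbourhoods are to contain all but finitely many constants. This is a
  Hausdorff semigroup topology in which $\set{s}{s(0)=\infty}$ is not open.
  So this set is not Zariski-open.

  \emph{Mobility.} Take $\A$ without algebraicity whose Zariski topology is
  not Hausdorff. Define $\A'$ on $A\sqcup\N$ by adding the constant tuples
  from $\N$ to all relations, naming $\N$, and adding the equivalence relation
  with classes $A$ and $\{n\}$ for $n\in\N$. Then $\A'$ has no algebraicity
  and its core is a point. Evaluate a word over $\End(\A')$ at
  $s\cup\id_\N$, where $s\in\End(\A)$. On $\N$, the result is independent of
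  $s$. On $A$, it is given by a word over $\End(\A)$ or is a constant in $\N$
  independent of $s$. Hence Zariski-open subsets of $\End(\A')$ have
  Zariski-open traces on $\End(\A)$, and $\End(\A')$ is not Hausdorff either.
\end{remark}

\subsection{The weak centre}
We call $u,v\in M$ \emph{twins} if $v=\theta u$ for some definable elementary
partial map $\theta$.

\begin{lemma}\label{lem:weak}
  \hspace{0mm}
  \begin{enumerate}
  \item Every $z\in M$ with $z(c)\in\acl(c)$ for all $c$ belongs to $K(\C)$,
    and $K(\C)$ is a compact normal subgroup of $\Gamma$.
  \item For $z\in K(\C)$ and $u\in M$ there is a unique $z^u\in K(\C)$ with
    $zu=uz^u$.
  \item $Z(\Gamma)\subseteq W(\C)\subseteq K(\C)$.
  \item If $z\in W(\C)$ and $u,v$ are twins, then $z^u=z^v$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Such a $z$ maps each finite set $\acl(c)$ injectively into itself, so it
  permutes this set and is surjective. Thus $K(\C)$ is a group, and it is a
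  closed subset of the compact space $\prod_c\acl(c)$. Normality is clear.

  (ii) We have $zu(c)\in\acl(u(c))=u(\acl(c))$. So $z^u:=u^{-1}zu$ is a
  well-defined endomorphism to which (i) applies.

  (iii) A central $z$ commutes with all of $M$ by continuity. Let $\theta$ be
  a definable symmetry and $u\in M$ with $u(C)\subseteq\Dom(\theta)$. Then
  $\theta u\in M$, so $z\theta u=\theta uz=\theta zu$. Hence $z$, and likewise
  $z^{-1}$, maps the graph of $\theta$ into itself.

  Now let $z\in\Gamma$ and suppose $d:=z(c)\notin\acl(c)$. By
  Lemma~\ref{lem:amalg}(ii), there is $u\in M$ whose image contains $c$ but
  not $d$. The same is true of the definable set
  $X:=\bigcup_{\alpha\in\Gamma_{\{d\}}}\alpha u(C)$. So $z$ does not commute
  with the definable symmetry $\id_X$.

  (iv) Let $v=\theta u$, where $\theta$ is elementary and
  $\Gamma_F$-invariant. The restriction $\theta_0$ of $\theta$ to
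  $\bigcup_{\alpha\in\Gamma_F}\alpha u(C)$ is a definable symmetry. Therefore
  $vz^v=z\theta_0u=\theta_0zu=\theta_0uz^u=vz^u$, and $v$ is injective.
\end{proof}

The next lemma is needed for Corollary~\ref{cor:main}(iii) only.

\begin{lemma}\label{lem:abelian}
  If $W(\C)$ is non-trivial, then it contains a non-trivial compact abelian
  normal subgroup of $\Gamma$.
\end{lemma}
\begin{proof}
  For $L\leq W(\C)$, let $L_c$ be the finite group induced by $L$ on
  $\acl(c)$. Among the non-trivial closed normal subgroups of $\Gamma$ inside
  $W(\C)$, choose $L$ with $\sum_c|L_c|$ minimal, the sum being taken over
  representatives of the $\Gamma$-orbits on $C$. Let $N_1,N_2,\dots$ be the
  maximal proper open normal subgroups of the profinite group $L$, and let $R$
  be their intersection. Then $R$ is closed and normal in $\Gamma$, and
  $R_c\neq L_c$ whenever $L_c$ is non-trivial. By minimality, $R$ is trivial.

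  Discard each $N_n$ that contains the intersection of its predecessors. For
  the remaining ones, $N_n\cdot\bigcap_{i<n}N_i=L$. By induction and
  compactness, $L\cong\prod_nL/N_n$ is a product of finite simple groups. If
  some factor is abelian, then $Z(L)$ is as required.

  Otherwise, the factors are the minimal closed normal subgroups of $L$ and
  are therefore permuted by $\Gamma$. An element $y\neq\id$ of a factor then
  has countably many conjugates in $\Gamma$. By the Baire category theorem,
  its centraliser is open, so $y$ is a definable symmetry. Hence $y$ commutes
  with $W(\C)\supseteq L$. This is impossible in a non-abelian simple factor.
\end{proof}

\subsection{Sufficiency}\label{sec:sufficiency}
We show that Zariski convergence implies pointwise convergence on each copy of
the core, up to an element of the weak centre. The first step adapts the use
of two almost disjoint copies of the core in~\cite[Section~3.3]{PS}.

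\begin{proof}[Proof (of Theorem~\ref{thm:main}, (iii)$\Rightarrow$(i))]
  Let $(s_i)$ be a universal net converging to $s$ in the Zariski topology,
  and let $a\in A$. It suffices to show that eventually $s_i(a)=s(a)$. By
  mobility, we may take $\C$ to be a substructure of $\A$ containing $a$.

  \textbf{(1).} \emph{There is $z\in K(\C)$ such that $s_i|_C\to sz$
  pointwise.} Let $c\in C$ and $F:=\acl(c)$. Choose $g\colon\A\to\C$ fixing
  $F$ pointwise, and $u,v$ as in Lemma~\ref{lem:amalg}(ii). Then $s(F)$ is
  contained in $\Img(sug)$ and in $\Img(svg)$. By Lemma~\ref{lem:image} and
  the continuity of translations, eventually
  \[
    s(F)\subseteq s_i(u(C))\cap s_i(v(C))=s_i(F),
  \]
  where the equality holds because $s_i|_C$ is injective. Both sets have $|F|$
  elements, so eventually $s_i(c)\in s(F)$. As the net is universal, there is
  a unique $z(c)\in\acl(c)$ with $s_i(c)=sz(c)$ eventually. The limit $sz$ is
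  a homomorphism and $s|_C$ is an embedding, so $z\in M$. By
  Lemma~\ref{lem:weak}(i), $z\in K(\C)$. It remains to show that $z=\id$.

  \textbf{(2).} \emph{If $\C$ is finite, then $z=\id$.} Take a surjective
  $g\colon\A\to\C$. Eventually $s_i$ satisfies the equation $xg=szg$, and
  hence so does $s$. As $s|_C$ is injective, $z=\id$.

  \textbf{(3).} \emph{In any case, $z\in W(\C)$.} Fix $g\colon\A\to\C$ and put
  $t:=gs|_C$ and $t_i:=gs_i|_C$. These maps lie in $M$, and $t_i\to tz$. Let
  $\theta$ be a definable symmetry, invariant under $\Gamma_F$. Choose
  $\alpha\in\Gamma$ agreeing with $tz$ on $F$, and apply
  Lemma~\ref{lem:amalg}(i) to $\alpha\theta\alpha^{-1}$ to obtain $p,q\in M$.
  If $r\in M$ agrees with $\alpha$ on $F$, then $\alpha^{-1}r$ is a limit of
  elements of $\Gamma_F$. So $r$ maps the graph of $\theta$ into that of
  $\alpha\theta\alpha^{-1}$, which gives
  \begin{equation}\label{eq:linear}
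    pr(d)=qr\theta(d)\qquad\text{for all }d\in\Dom(\theta).
  \end{equation}
  This applies to $r=tz$ and, eventually, to $r=t_i$.

  Let $d\in\Dom(\theta)$. Write $d=u(c)$ with $u\in M$ and
  $u(C)\subseteq\Dom(\theta)$, and put $v:=\theta u\in M$. Choose
  $h\colon\A\to\C$ fixing $c':=z^u(c)$. By~\eqref{eq:linear}, the equation
  \[
    (pg)\,x\,(uh)=(qg)\,x\,(vh)
  \]
  over $\End(\A)$ is eventually satisfied by $s_i$. It is thus satisfied by
  $s$. Since $u(c')=z(d)$, evaluation at $c'$ gives $ptz(d)=qt\theta z(d)$. On
  the other hand, \eqref{eq:linear} with $r=tz$ gives $ptz(d)=qtz\theta(d)$.
  As $qt$ is injective, $\theta z(d)=z\theta(d)$. Finally, $\Dom(\theta)$ is a
  union of sets $\acl(d)$, each of which is permuted by $z$. Hence
  $z\theta=\theta z$.

  Under assumption (iii), step (2) or step (3) yields $z=\id$.
\end{proof}

\section{Necessity}\label{sec:necessity}

\subsection{Proof strategy}
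The remaining implication of Theorem~\ref{thm:main} is contained in the
following result, which makes no assumption about algebraicity.

\begin{theorem}\label{thm:necessity}
  Let $\A$ be an $\omega$-categorical structure with an infinite mobile core
  $\C$. If $W(\C)$ is non-trivial, then the Zariski topology on $\End(\A)$ is
  not Hausdorff.
\end{theorem}

As in~\cite[Section~4]{PS}, the plan is to show that each equation either
fails on a dense set or cannot distinguish two given maps. For a central
element, this is a matter of comparing the lengths of the two sides. For the
weak centre, we also have to compare their subwords. The key lemma does both.

\begin{lemma}\label{lem:twins}
  Let $\C$ be infinite. Let $\varphi,\psi$ be words over $M$ of lengths
  $k,\ell$ which agree on a non-empty open set $U\subseteq\Gamma$. Then
  $k=\ell$. If $k\geq1$, then $\varphi_{k-1}(s)$ and $\psi_{k-1}(s)$ are twins
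  for every $s\in U$.
\end{lemma}

From this we will deduce that such equations do not detect the weak centre.

\begin{lemma}\label{lem:invariance}
  Under the assumptions of Lemma~\ref{lem:twins}, we have
  $\varphi(sz)=\psi(sz)$ for all $s\in U$ and $z\in W(\C)$.
\end{lemma}

Both lemmas are proved in Subsection~\ref{sec:details}. We also record a
direct consequence of Lemma~\ref{lem:weak}(ii): for a word $\varphi$ over $M$,
$s\in\Gamma$ and $z\in K(\C)$, induction on $j$ gives
\begin{equation}\label{eq:shift}
  \varphi_j(sz)=\varphi_j(s)\,y_j,\qquad\text{where }y_0=\id
  \text{ and }y_{j+1}=z^{\varphi_j(s)}y_j\in K(\C).
\end{equation}

\begin{proof}[Proof (of Theorem~\ref{thm:necessity} given
  Lemma~\ref{lem:invariance})]
  Take $\C$ to be a substructure of $\A$. Let $z_0\in W(\C)\setminus\{\id\}$,
  and let $g\colon\A\to\C$ fix some point moved by $z_0$. Then $g\neq z_0g$,
  and we show that these endomorphisms cannot be separated. To an equation
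  $\Phi=\Psi$ over $\End(\A)$ we associate the closed set
  \[
    E:=\set{u\in\Gamma}{\Phi(ug)=\Psi(ug)}.
  \]

  \textbf{(1).} \emph{If $u\in\Int(E)$ and $z\in W(\C)$, then $uz\in E$.} Let
  $a\in A$. By mobility, $a$ lies in the image of an embedding
  $\iota\colon\C\to\A$. If $\Phi(x)=P_kx\dots xP_0$, then
  $\varphi(x):=g\Phi(xg)\iota$ is a word over $M$ with coefficients
  $gP_k|_C,\dots,gP_1|_C,gP_0\iota$. For $k\geq1$ we have
  $\Phi(xg)\iota=P_kx\varphi_{k-1}(x)$. So by~\eqref{eq:shift} and
  Lemma~\ref{lem:weak}(ii), there is $y\in K(\C)$ with
  \[
    \Phi(uzg)\iota=\Phi(ug)\iota y.
  \]
  For $k=0$, this holds with $y=\id$. Define $\psi$ and $y'$ from $\Psi$ in
  the same way. The words $\varphi$ and $\psi$ agree on $\Int(E)$, so
  Lemma~\ref{lem:invariance} yields
  \[
    \varphi(u)y=\varphi(uz)=\psi(uz)=\psi(u)y'=\varphi(u)y'.
  \]
  Thus $y=y'$. Since $\Phi(ug)=\Psi(ug)$, it follows that
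  $\Phi(uzg)\iota=\Psi(uzg)\iota$. As $a$ was arbitrary, $uz\in E$.

  Consequently, $\Int(E)$ is invariant under right multiplication by $W(\C)$,
  and so is its closure $E^*\subseteq E$ in $\Gamma$.

  \textbf{(2).} \emph{Any basic Zariski-open sets $O\ni g$ and $O'\ni z_0g$
  intersect.} Each of them is defined by the failure of finitely many
  equations. Let $E_1,\dots,E_m$ and $D_1,\dots,D_n$ be the associated subsets
  of $\Gamma$. Then $\id\notin E_i$ and $z_0\notin D_j$ for all $i,j$. By (1),
  $\id\notin D_j^*$. So
  \[
    V:=\Gamma\setminus\Big(\bigcup_iE_i\cup\bigcup_jD_j^*\Big)
  \]
  is open and non-empty. Each $D_j\cap V$ is nowhere dense, so some $u\in V$
  lies in no $D_j$. Then $ug\in O\cap O'$.
\end{proof}

\subsection{Proof details}\label{sec:details}
The idea for the first lemma is to perturb $s$ so that each occurrence of the
unknown moves one step along a sufficiently homogeneous sequence.

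\begin{proof}[Proof (of Lemma~\ref{lem:twins})]
  Write $\varphi(x)=p_kx\dots xp_0$ and $\psi(x)=q_\ell x\dots xq_0$. We may
  assume $m:=\max(k,\ell)\geq1$. Fix $s\in U$ and a finite set $F$ with
  $s\Gamma_F\subseteq U$. For $c\in C$, let $T(c)$ be the tuple listing the
  elements $\varphi_j(s)(c)$ for $j<k$ and $\psi_j(s)(c)$ for $j<\ell$.

  Call a sequence $(c_n)_{n\geq0}$ in $C$ \emph{uniform} if all tuples
  $(T(c_{n_1}),\dots,T(c_{n_m}))$ with $n_1<\dots<n_m$ lie in one orbit of
  $\Gamma_F$. By Ramsey's theorem, every sequence has a uniform subsequence.
  For a uniform sequence, there is $\alpha\in\Gamma_F$ with
  $\alpha T(c_j)=T(c_{j+1})$ for $0\leq j<m$. We claim that
  \begin{equation}\label{eq:walk}
    \varphi_j(s\alpha)(c_0)=\varphi_j(s)(c_j)\quad(j\leq k),\qquad
    \psi_j(s\alpha)(c_0)=\psi_j(s)(c_j)\quad(j\leq\ell).
  \end{equation}
  This is trivial for $j=0$, and the induction step for $\varphi$ reads
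  \[
    \varphi_{j+1}(s\alpha)(c_0)=p_{j+1}s\alpha\varphi_j(s)(c_j)
    =p_{j+1}s\varphi_j(s)(c_{j+1})=\varphi_{j+1}(s)(c_{j+1}).
  \]
  The step for $\psi$ is the same.

  \textbf{(1).} \emph{The lengths are equal.} Since $C$ is infinite, there is
  a uniform sequence of distinct elements. As $s,s\alpha\in U$,
  \eqref{eq:walk} gives
  \[
    \varphi(s)(c_k)=\varphi(s\alpha)(c_0)=\psi(s\alpha)(c_0)
    =\psi(s)(c_\ell)=\varphi(s)(c_\ell).
  \]
  The map $\varphi(s)$ is injective, so $k=\ell=m$.

  \textbf{(2).} \emph{The subwords are twins.} Put
  \[
    R:=\set{(d,d')\in C^2}{p_ks(d)=q_ks(d')},\qquad
    P(c):=\big(\varphi_{k-1}(s)(c),\psi_{k-1}(s)(c)\big).
  \]
  Since $p_ks$ and $q_ks$ are elementary, $R$ is the graph of an elementary
  partial map. It therefore suffices to find a definable subset of $R$
  containing $P(c)$ for all $c\in C$.

  Suppose that there is none. Enumerate the definable subsets of $R$ as
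  $D_0,D_1,\dots$, and choose $c_n$ with $P(c_n)\notin D_0\cup\dots\cup D_n$.
  Then each definable subset of $R$ contains $P(c_n)$ for only finitely many
  $n$. This remains true for subsequences, so we may assume that $(c_n)$ is
  uniform. Take $\alpha$ as above, and let $H$ consist of $F$ and the entries
  of $T(c_1),\dots,T(c_{k-1})$.

  Let $\beta\in\Gamma_H$. Then $s\beta\alpha\in U$, and
  $\beta\alpha T(c_j)=T(c_{j+1})$ for $j<k-1$. So~\eqref{eq:walk} holds for
  $j\leq k-1$ with $\beta\alpha$ in place of $\alpha$. Applying the last
  occurrence of the unknown, we obtain
  \[
    p_ks\beta\varphi_{k-1}(s)(c_k)=\varphi(s\beta\alpha)(c_0)
    =\psi(s\beta\alpha)(c_0)=q_ks\beta\psi_{k-1}(s)(c_k).
  \]
  That is, $\beta P(c_k)\in R$. Hence the $\Gamma_H$-orbit $D$ of $P(c_k)$ is
  a definable subset of $R$.

  For each $n\geq k$, uniformity provides an element of $\Gamma_F$ which fixes
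  $T(c_1),\dots,T(c_{k-1})$ and sends $T(c_k)$ to $T(c_n)$. This element lies
  in $\Gamma_H$, so $P(c_n)\in D$ for all $n\geq k$, a contradiction.
\end{proof}

The second lemma follows by shortening the equation.

\begin{proof}[Proof (of Lemma~\ref{lem:invariance})]
  By Lemma~\ref{lem:twins}, the two words have the same length $k$. We use
  induction on $k$, the case $k=0$ being trivial. Let $k\geq1$. By
  Lemma~\ref{lem:twins}, $U$ is the union of the countably many relatively
  closed sets
  \[
    U_\theta:=\set{s\in U}{\psi_{k-1}(s)=\theta\varphi_{k-1}(s)},
  \]
  where $\theta$ ranges over the definable elementary partial maps. By the
  Baire category theorem, the union of their interiors is dense in $U$. By
  continuity, we may thus assume $s\in\Int(U_\theta)$ for some $\theta$.

  Take $p,q$ for $\theta$ as in Lemma~\ref{lem:amalg}(i). The words
  $p\varphi_{k-1}$ and $q\psi_{k-1}$ have length $k-1$ and agree on
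  $\Int(U_\theta)$. By induction, they agree at $sz$. Put
  $u:=\varphi_{k-1}(s)$ and $v:=\psi_{k-1}(s)$, and use~\eqref{eq:shift} to
  write $\varphi_{k-1}(sz)=uy$ and $\psi_{k-1}(sz)=vy'$. Then
  $puy=qvy'=puy'$, so $y=y'$. Since $u$ and $v$ are twins, $z^u=z^v$ by
  Lemma~\ref{lem:weak}(iv). Therefore
  \[
    \varphi(sz)=\varphi(s)z^uy=\psi(s)z^vy'=\psi(sz).\qedhere
  \]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
  The absence of algebraicity entered only through Lemma~\ref{lem:image}, and
  the sets in that lemma are always $\Tpw$-open. So for an arbitrary
  $\omega$-categorical structure with mobile core, the two topologies agree if
  and only if condition (iii) of Theorem~\ref{thm:main} holds and all sets
  $\set{s}{b\in\Img(s)}$ are Zariski-open.
\end{remark}

\section{Minimality and a counterexample}\label{sec:minimal}

\subsection{Minimality}
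Even when the Zariski topology is strictly coarser than $\Tpw$, no Hausdorff
semigroup topology is.

\begin{theorem}\label{thm:minimal}
  Let $\A$ be any $\omega$-categorical structure. If $\TT\subseteq\Tpw$ is a
  Hausdorff semigroup topology on $\End(\A)$, then $\TT=\Tpw$. The same holds
  for the monoids of self-embeddings and of elementary self-embeddings
  of~$\A$.
\end{theorem}
\begin{proof}
  Suppose $\TT\neq\Tpw$. Then there are $a\in A$ and a net $(s_i)$ converging
  to some $s$ in $\TT$ such that $s_i(a)\neq s(a)$ for all $i$. By
  Lemma~\ref{lem:compact}, there are a subnet and automorphisms $\gamma_j$
  with $\gamma_js_{i(j)}\to p$ and $\gamma_j\to q$ pointwise, and hence also
  in $\TT$. Since multiplication is jointly $\TT$-continuous, we also have
  $\gamma_js_{i(j)}\to qs$ in $\TT$. As $\TT$ is Hausdorff, $p=qs$. In
  particular $p(a)=q(s(a))$. By the last assertion of
  Lemma~\ref{lem:compact}, eventually $s_{i(j)}(a)=s(a)$, a contradiction.

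  The other two monoids are endomorphism monoids of expansions of $\A$ by
  relations that are first-order definable without parameters.
\end{proof}

\subsection{Counterexample}
We now answer Question~\ref{q:ps}. Discontinuous characters arising from the
Cherlin--Hrushovski structure are a familiar source of counterexamples to
reconstruction, see~\cite{Lascar,EH,BEKP,MP}, and twisting by such a
character is not a new idea. A twist normally requires a central element. Our
structure has no algebraicity, so we use an involution which is central only
modulo a suitable ideal of non-injective maps, and we let the character vanish
outside that ideal.

\begin{theorem}\label{thm:polish}
  There is a transitive $\omega$-categorical structure $\A$ without
  algebraicity such that $\End(\A)$ carries a Polish semigroup topology which
  is not finer than $\Tpw$. Moreover, $\End(\A)$ has neither a coarsest
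  Hausdorff nor a coarsest Polish semigroup topology.
\end{theorem}
\begin{proof}
  \textbf{(1).} \emph{The character.} Let $\B$ be the Fra\"iss\'e limit of the
  finite sets in which every subset $Y$ with $|Y|\geq2$ has a colour
  $\kappa(Y)\in\Z_2$. It is transitive and $\omega$-categorical. Put
  $V:=\Z_2^{\{2,3,\dots\}}$. Let $T$ be the set of injections $u\colon B\to B$
  for which there is $\varepsilon(u)\in V$ with
  \[
    \kappa(u(Y))=\kappa(Y)+\varepsilon(u)_{|Y|}
    \qquad\text{for all finite }Y\subseteq B\text{ with }|Y|\geq2.
  \]
  Then $T$ is a closed submonoid of $B^B$, and $\varepsilon\colon T\to V$ is a
  continuous homomorphism.

  Let $e_n\in V$ be the $n$-th unit vector. Switching the colours of all
  $n$-element subsets of $B$ does not affect sets of size $n-1$. By the
  extension property, the resulting structure embeds into $\B$ by a map $u_n$
  fixing the first $n-1$ elements of a fixed enumeration of $B$. Thus
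  $u_n\in T$, $\varepsilon(u_n)=e_n$ and $u_n\to\id$. The $e_n$ are linearly
  independent, so by the axiom of choice there is a linear map
  $\lambda\colon V\to\Z_2$ with $\lambda(e_n)=1$ for all $n$.

  \textbf{(2).} \emph{The structure.} Let $A:=B\times\Z_2\times\N$, and
  consider the maps
  \[
    s(b,i,m)=\big(u(b),\,i+\delta,\,f(b,i,m)\big),\qquad
    u\in T,\quad\delta\in\Z_2,\quad f\colon A\to\N.
  \]
  They form a closed monoid, on which $\varepsilon(s):=\varepsilon(u)$ is a
  continuous homomorphism. Call $s$ \emph{flat} if $f$ does not depend on $m$.
  The flat maps form a closed two-sided ideal. Hence
  \[
    S:=\set{s}{s\text{ is flat or }\varepsilon(s)=0}
  \]
  is a closed monoid, so $S=\End(\A)$ for a relational structure $\A$ on $A$.
  The group $\Aut(\A)$ of units of $S$ contains
  $\Sym(\N)\wr(\Aut(\B)\times\Z_2)$. This wreath product is transitive and has
  finitely many orbits on $n$-tuples for each $n$, and its stabiliser of a
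  finite set has only infinite orbits outside that set. So $\A$ is transitive
  and $\omega$-categorical and has no algebraicity.

  \textbf{(3).} \emph{The topology.} Define $\zeta\in S$ by
  $\zeta(b,i,m):=(b,i+1,m)$, and put
  \[
    \chi(s):=\lambda(\varepsilon(s)),\qquad\Xi(s):=s\zeta^{\chi(s)}.
  \]
  For $t\in S$, the maps $\zeta t$ and $t\zeta$ agree in the first two
  coordinates. If $\chi(s)=1$, then $s$ is flat, and so $s\zeta t=st\zeta$.
  Therefore, for all $s,t\in S$,
  \[
    \Xi(s)\Xi(t)=s\zeta^{\chi(s)}t\zeta^{\chi(t)}
    =st\zeta^{\chi(s)+\chi(t)}=\Xi(st).
  \]
  Since $\chi(\zeta)=0$ and $\zeta^2=\id$, we have $\Xi^2=\id$. Thus $\Xi$ is
  an automorphism of the monoid $S$, and the image $\TT$ of $\Tpw$ under $\Xi$
  is a Polish semigroup topology.

  Let $s_n(b,i,m):=(u_n(b),i,0)$ and $s(b,i,m):=(b,i,0)$. These maps are flat,
  and $s_n\to s$ pointwise. Hence $s_n\zeta=\Xi(s_n)$ converges to $\Xi(s)=s$
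  in $\TT$. Pointwise, however, $s_n\zeta$ converges to $s\zeta\neq s$. So
  $\TT$ is not finer than $\Tpw$.

  Finally, $\Tpw$ is minimal by Theorem~\ref{thm:minimal}. A coarsest Hausdorff
  or Polish semigroup topology would therefore equal $\Tpw$ and be contained
  in $\TT$, which we have just excluded.
\end{proof}

The structure in Theorem~\ref{thm:polish} has an infinite language. We do not
know whether the same phenomenon occurs whenever the criterion of
Theorem~\ref{thm:main} fails, not even for the structure $\G$ of~\cite{PS}.

\begin{question}
  Let $\A$ be as in Theorem~\ref{thm:main}, with $\C$ infinite and $W(\C)$
  non-trivial. Must $\End(\A)$ carry a Hausdorff semigroup topology that does
  not contain $\Tpw$?
\end{question}

\begin{thebibliography}{EJMMMP23}

\bibitem[Bod07]{Bod}
M.~Bodirsky.
Cores of countably categorical structures.
\emph{Log. Methods Comput. Sci.} 3(1), 2007.

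\bibitem[BEKP18]{BEKP}
M.~Bodirsky, D.~Evans, M.~Kompatscher and M.~Pinsker.
A counterexample to the reconstruction of $\omega$-categorical structures from
their endomorphism monoid.
\emph{Israel J. Math.} 224:57--82, 2018.

\bibitem[BPP17]{BPP}
M.~Bodirsky, M.~Pinsker and A.~Pongr\'acz.
Reconstructing the topology of clones.
\emph{Trans. Amer. Math. Soc.} 369:3707--3740, 2017.

\bibitem[EJMMMP23]{EJMMMP}
L.~Elliott, J.~Jonu\v{s}as, Z.~Mesyan, J.~D.~Mitchell, M.~Morayne and
Y.~P\'eresse.
Automatic continuity, unique Polish topologies, and Zariski topologies on
monoids and clones.
\emph{Trans. Amer. Math. Soc.} 376, 2023. arXiv:1912.07029.

\bibitem[EJMPP23]{EJMPP}
L.~Elliott, J.~Jonu\v{s}as, J.~D.~Mitchell, Y.~P\'eresse and M.~Pinsker.
Polish topologies on endomorphism monoids of relational structures.
\emph{Adv. Math.} 431, 2023. arXiv:2203.11577.

\bibitem[EH90]{EH}
D.~M.~Evans and P.~R.~Hewitt.
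Counterexamples to a conjecture on relative categoricity.
\emph{Ann. Pure Appl. Logic} 46:201--209, 1990.

\bibitem[Hod93]{Hodges}
W.~Hodges.
\emph{Model Theory}. Cambridge University Press, 1993.

\bibitem[Las91]{Lascar}
D.~Lascar.
Autour d'une propri\'et\'e du petit indice.
\emph{Proc. London Math. Soc.} 62:25--53, 1991.

\bibitem[MP25]{MP}
P.~Marimon and M.~Pinsker.
A guide to topological reconstruction on endomorphism monoids and polymorphism
clones. arXiv:2512.01086, 2025.

\bibitem[NGMP26]{NGMP}
J.~de la Nuez Gonz\'alez, Z.~Ghadernezhad, P.~Marimon and M.~Pinsker.
Minimal and intrinsic topologies on monoids of elementary embeddings.
arXiv:2603.28419, 2026.

\bibitem[PS23]{PS}
M.~Pinsker and C.~Schindler.
On the Zariski topology on endomorphism monoids of omega-categorical
structures. arXiv:2308.09466, 2023.

\end{thebibliography}
\end{document}
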